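\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{No simple formulas for lattice paths avoiding\\ aperiodic staircase boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lattice paths below an ultimately periodic staircase are known to have an
algebraic generating function. We prove the converse in a strong form: if the
path counts below an arbitrary staircase satisfy a linear recurrence with
polynomial coefficients, then the staircase is ultimately periodic. No growth
condition is assumed. This answers the question of Kung, de Mier, Sun and Yan on
aperiodic boundaries, and disproves their conjecture that some boundary has a
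D-finite but transcendental generating function.

\medskip\noindent
\emph{Key words:} ballot problem, staircase, P-recursive, D-finite, obstacle problem
\end{abstract}

\section{Background and main results}

All lattice paths in this paper start at the origin and are made of east steps
$(1,0)$ and north steps $(0,1)$.

The ballot theorem gives a product formula for the number of paths that stay
below a line $x=ky$ with $k$ a positive integer. Chapman, Chow, Khetan, Moulton
and Waters~\cite{CCKMW} found formulas of the same kind for the staircase that
starts at $(0,t)$ and alternates $s$ east steps with $t$ north steps. For
instance, $\frac1n\binom{sn+tn}{sn+1}$ paths to $(sn+1,tn)$ avoid it. They asked
how far such results extend, and Irving and Rattan~\cite{IR} obtained formulas
for further periodic boundaries.

One would like to know whether periodicity is really needed. To make the question
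precise, we allow every staircase and adopt a generous notion of formula.

\begin{defn}
A \emph{boundary} is a nondecreasing sequence $b=(b_0,b_1,\dots)$ of positive
integers. A path is \emph{admissible} if each of its points $(k,y)$ satisfies
$y<b_k$. Let $a_n$ be the number of admissible paths that end at $(n,b_n-1)$. The
boundary is \emph{ultimately periodic} if, for some $q\ge1$, the difference
$b_{k+q}-b_k$ is constant for all large $k$.
\end{defn}

\begin{defn}
A sequence is \emph{P-recursive} if it satisfies a nontrivial homogeneous linear
recurrence with polynomial coefficients. Equivalently, its generating function is
\emph{D-finite}.
\end{defn}

Coefficients of algebraic series are P-recursive~\cite[Chapter~6]{St}, and so are
single and multiple sums of proper hypergeometric terms, such as products of
binomial coefficients~\cite{WZ}.

Extending work of de Mier and Noy~\cite{MN}, Kung, de Mier, Sun and
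Yan~\cite{KMSY} proved that $\sum a_nz^n$ is algebraic when $b$ is ultimately
periodic. In the other direction they observed that the series is not D-finite if
$b$ grows fast enough. In \cite[Section~8]{KMSY} they asked whether any boundary
that is not ultimately periodic has an algebraic series, and conjectured that
some boundary has a series that is D-finite but not algebraic. Our main result
settles both points.

\begin{thm}\label{thm:main}
For every boundary $b$, the following are equivalent.
\begin{enumerate}
\item The boundary $b$ is ultimately periodic.
\item The series $\sum_n a_nz^n$ is algebraic.
\item The sequence $(a_n)$ is P-recursive.
\end{enumerate}
\end{thm}

The first two cases of the next corollary were singled out as problems
in~\cite{KMSY}.

\begin{cor}\label{cor:examples}
The sequence $(a_n)$ is not P-recursive for the boundary
$1,2,2,3,3,3,4,4,4,4,\dots$, for $b_n=\lceil n/\gamma\rceil+1$ with $\gamma>0$
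irrational, or for any boundary with $b_n/n$ unbounded.
\end{cor}

A common way to show that a sequence is not P-recursive is to compute its
asymptotics and find a forbidden term~\cite{FGS}. That is not available for an
arbitrary boundary, so we argue in reverse: we treat the counts as given and the
boundary as unknown. The counts determine the boundary through an obstacle
problem, and we prove that regularity of the counts passes to the boundary. A
high finite difference of $b$ then has absolute value less than $1$, so it
vanishes, and $b$ is eventually a quasi-polynomial. Quasi-polynomials of degree
at least two are excluded by the transcendence of $\ee$.

The obstacle problem is a lattice version of the one used for the inverse
first-passage problem for diffusions by Chen, Cheng, Chadam and
Saunders~\cite{CCCS}; see also~\cite{EJ}. Higher regularity in that setting is
studied in~\cite{CCS}. The logarithmic error in Lemma~\ref{lem:straight} is a
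crude analogue of Bramson's correction for travelling fronts~\cite{Br}. We use no
results from these papers. Our one substantial outside tool is the
Birkhoff--Trjitzinsky theorem, stated in Section~\ref{sec:rec}.

The paper~\cite{CCKMW} also counts paths by length, with a free endpoint. The
same classification holds there, and it is much easier to prove.

\begin{thm}\label{thm:length}
Let $\bar a_m$ be the number of admissible paths with $m$ steps. Then
Theorem~\ref{thm:main} remains true with $(\bar a_m)$ in place of $(a_n)$.
\end{thm}

We do not know whether an aperiodic boundary can have a differentially algebraic
series. Nor do we know whether, for every aperiodic boundary with $b_n=O(n)$, the
circle of convergence is a natural boundary.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:examples}}

The implication (1)$\Rightarrow$(2) is \cite[Theorem~1.1]{KMSY}, apart from the
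trivial case in which $b$ is eventually constant and $a_n$ is eventually a
polynomial. The implication (2)$\Rightarrow$(3) is standard. We therefore assume
throughout this section that $(a_n)$ is P-recursive, and prove (1).

The integer $n$ is always large. Implied constants, and constants called $C$ or
$c$, may depend on $b$ and on fixed parameters such as $A,B,p$ below. We write
$X=n^{O(1)}$ to mean $|\log X|=O(\log n)$. A quantity is \emph{negligible} if it
is $O(n^{-A})$ for every $A$. We put $\Delta_qf(k)=f(k+q)-f(k)$.

\subsection{The obstacle recursion}

Put $d_k=b_k-b_{k-1}$ and $r_k=a_{k+1}/a_k$. Let $N(k,y)$ count the integer
sequences $0\le y_0\le\dots\le y_{k-1}\le y$ with $y_i<b_i$ for all $i$. Here
$N(0,y)$ is $1$ for $y\ge0$ and $0$ otherwise. For $y<b_k$ this is the number of
admissible paths to $(k,y)$, and $N(k,y)=a_k$ for $y\ge b_{k-1}-1$. For $k\ge1$ we have
\begin{align}
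N(k,y)&=N(k,y-1)+\mathbf 1_{y<b_{k-1}}\,N(k-1,y),\label{eq:lin}\\
N(k,y)&=\min\bigl\{a_k,\ N(k,y-1)+N(k-1,y)\bigr\}
       =\min\Bigl\{a_k,\ \sum_{y'\le y}N(k-1,y')\Bigr\}.\label{eq:obs}
\end{align}
The first recursion mentions the boundary but not the counts $a_k$. The second
mentions the counts but not the boundary.

\begin{lem}\label{lem:basic}
For $k\ge1$ we have $r_k\ge d_k+1$ and $r_{k+1}\ge r_k/2$. The function
$y\mapsto N(k,y)$ is log-concave on $y\ge0$, and
\begin{equation}\label{eq:decay}
N(k+1,b_k-1-i)\le a_{k+1}(1-1/r_k)^i\qquad(i\ge0).
\end{equation}
\end{lem}

\begin{proof}
In $a_{k+1}=\sum_{y<b_k}N(k,y)$ the last $d_k+1$ terms equal $a_k$, which gives
the first inequality. No term exceeds $a_k$, so
$N(k+1,b_k-1-i)\ge a_{k+1}-ia_k$. Summing over $0\le i\le r_k$ gives
$a_{k+2}\ge a_{k+1}r_k/2$. Log-concavity follows from (\ref{eq:obs}), since it is
preserved by partial summation and by taking the minimum with a constant.
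Finally, (\ref{eq:decay}) is an equality for $i=0,1$, so it holds for all $i$.
\end{proof}

We also need generating functions for rows. Put $g_k(j)=N(k+1+j,b_k-1)$ and
$G_k=\sum_{j\ge0}g_k(j)x^j$, so that $g_k(0)=a_{k+1}$. By (\ref{eq:lin}),
\begin{equation}\label{eq:row}
\sum_{j\ge0}N(m+1+j,y)\,x^j=(1-x)^{b_m-1-y}\,G_m
\qquad(b_m-1\le y\le b_{m+1}-1).
\end{equation}
In particular,
\begin{equation}\label{eq:G}
a_k+xG_k=(1-x)^{-d_k}G_{k-1}.
\end{equation}
This is a one-step form of Gessel's relation $\sum a_kx^k(1-x)^{b_k}=1$
\cite{Ge,KMSY}.

\subsection{What the recurrence gives}\label{sec:rec}

The Birkhoff--Trjitzinsky theorem~\cite{BT} says the following; for modern proofs
see~\cite{Im,PS} and the discussion of \cite[Theorem~3.3]{BJM}. A recurrence of
order $R$ with polynomial coefficients, the first and last of them nonzero, has
for large $k$ a basis of solutions with asymptotic expansions
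\[
f_j(k)\sim\Lambda_j(k)\sum_{i\ge0}k^{-i/\rho}p_{ji}(\log k),\qquad
\Lambda_j(k)=k!^{\kappa_j}\lambda_j^k\,\ee^{Q_j(k)}k^{\theta_j}
\qquad(1\le j\le R).
\]
Here $\rho\ge2$ and the $\rho\kappa_j$ are integers, $\lambda_j\ne0$, each $Q_j$
is a linear combination of $k^{1/\rho},\dots,k^{1-1/\rho}$, and the $p_{ji}$ are
polynomials of bounded degree. The expansions form a formal fundamental system:
the formal expansion of $\det\bigl(f_j(k+i)\bigr)_{0\le i<R,\,1\le j\le R}$ is nonzero.

\begin{lem}\label{lem:local}
There are a rational $\kappa\ge0$, an algebraic $\lambda>0$, a finite nonempty
set $Z$ on the unit circle, and $0<\sigma\le1/4$ with the following properties.
Put
\[
D=D_n=\lambda n^\kappa,\qquad T(k)=T_n(k)=\frac{a_k}{a_nD^{k-n}}.
\]
Then, uniformly for $|k-n|\le n^\sigma$, we have $T(k)=n^{O(1)}$, and for each $A$
\[
T(k)=\sum_{\zeta\in Z}p_\zeta(k)\zeta^k+O(n^{-A}),
\]
where the polynomials $p_\zeta$ depend on $n$ but have degree bounded in terms of
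$A$. If $\kappa=0$ then $\lambda\ge1$, and if $\kappa>0$ then $\sigma\le\kappa$.
\end{lem}

\begin{proof}
Since the $a_k$ are integers, the recurrence may be taken over $\mathbb Q[k]$.
Substituting $f_j(k+1)/f_j(k)\sim\lambda_jk^{\kappa_j}$ into it shows that each
$\lambda_j$ is algebraic. Write $a_k=\sum c_jf_j(k)$. Among the $j$ with
$c_j\ne0$, let $\mathcal J$ be the set of those for which
$k!^{\kappa_j}|\lambda_j|^k\ee^{\Re Q_j(k)}$ is eventually largest. Call this
common function $M(k)=k!^\kappa\lambda^k\ee^{Q(k)}$, and let
$Z=\{\lambda_j/\lambda:j\in\mathcal J\}$. The other terms are negligible compared
with $M(k)$, and $a_k\le k^CM(k)$.

For a lower bound, expand the formal determinant along the columns in
$\mathcal J$. Some $|\mathcal J|\times|\mathcal J|$ minor of
$\bigl(f_j(k+i)/\Lambda_j(k)\bigr)_{0\le i<R,\,j\in\mathcal J}$ has a nonzero
expansion, hence modulus at least $k^{-C}$. The entries are $O(k^C)$, so Cramer's
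rule gives $\max_{0\le i<R}a_{k+i}\ge k^{-C'}M(k)$. As $(a_k)$ is nondecreasing,
$a_k=k^{O(1)}M(k)$. This proves $T(k)=n^{O(1)}$ for $|k-n|\le n^{1/\rho}$. Since
$a_k\ge1$, it also shows that $\kappa>0$, or $\kappa=0$ and $\lambda\ge1$.

Now truncate the expansion of each $f_j$, $j\in\mathcal J$, at a high order,
divide it by $(\lambda_j/\lambda)^ka_nD^{k-n}$, and write $\Gamma(k+1)$ for $k!$.
The result is holomorphic in the complex disc $|k-n|\le n^{1/\rho}$. It is
$O(n^C)$ there, because the logarithmic derivative of
$\Gamma(k+1)^\kappa\lambda^kD^{-k}\ee^{Q_j(k)}$ is $O(n^{-1/\rho})$. Its Taylor
polynomial of degree $i$ therefore has error $O(n^{C-i/2\rho})$ for
$|k-n|\le n^{1/2\rho}$. Any $\sigma\le1/(2\rho)$ will do, and we take
$\sigma\le\kappa$ if $\kappa>0$.
\end{proof}

The function $T$ may oscillate and may come close to zero. The next lemma is all
that we shall need about this. Put $\mu_l=\max_{n-l\le k\le n}T(k)$.

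\begin{lem}\label{lem:T}
We have $r_n\asymp D_n$. Moreover, the following hold for $\log n\le l\le n^\sigma/2$.
\begin{enumerate}
\item[(a)] For fixed $i$, if $1\le q\le l$ and $k,k+iq\in[n-2l,n+l]$, then
\[
\Delta_q^iT(k)=O\Bigl(\bigl(q/l+\max_{\zeta\in Z}|\zeta^q-1|\bigr)^i\mu_l\Bigr).
\]
\item[(b)] For fixed $B$, if $k_0\in[n-l,n]$ and $T(k_0)\ge\mu_l/B$, then
$T(k)\asymp\mu_l$ for $|k-k_0|\le cl$, where $c>0$ depends on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $A$ so that the error in Lemma~\ref{lem:local} is at most $n^{-i-1}T(k)$.
For the moment let $l$ be only larger than a sufficiently large constant. Let
$\nu$ be the maximum of all $|p_\zeta|$ on the real interval $[n-2l,n+l]$. All
norms on polynomials of bounded degree are equivalent. Hence
$p_\zeta'=O(\nu/l)$ on this interval, and $\max_\zeta|p_\zeta(k)|\ge c\nu$ for some
integer $k\in[n-l,n-l/2]$. Inverting a Vandermonde matrix gives
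\begin{equation}\label{eq:vdm}
\max_\zeta|p_\zeta(k)|\le C\max_{0\le j<|Z|}T(k+j)+C\nu/l
\qquad(n-2l\le k\le n+l-|Z|).
\end{equation}
It follows that $\nu=O(\mu_l)$, and so
\begin{equation}\label{eq:double}
T(k)=O(\mu_l)\qquad(n-2l\le k\le n+l).
\end{equation}

Take $l$ constant, and put $t_k=T(k+1)/T(k)=r_k/D$. We know that
$t_{k+1}\ge t_k/2$. Let $X\ge1$. If $t_{n-l}\ge2^lX$, then $T$ is nondecreasing
on $[n-l,n]$ and $T(n+1)\ge X\mu_l$. If $t_n\le2^{-l-1}/X$, then $T$ is
nonincreasing there and $T(n-l-1)\ge X\mu_l$. In both cases (\ref{eq:double})
bounds $X$. Thus $r_n\asymp D_n$.

Part (a) follows by iterating
$\Delta_q(p(k)\zeta^k)=(\zeta^q\Delta_qp(k)+(\zeta^q-1)p(k))\zeta^k$. In (b), some
$|p_\zeta(k_0)|$ is at least a constant times $\mu_l$. By the bound on $p'_\zeta$,
this persists for $|k-k_0|\le cl$. Now use (\ref{eq:vdm}), (\ref{eq:double}) and
$t_k\asymp1$.
\end{proof}

We can already dispose of the case $\kappa=0$, $\lambda=1$. Here $T$ is
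nondecreasing, so $\mu_l=1$. Fix $q$ with $\max|\zeta^q-1|$ small. Then
Lemma~\ref{lem:T}(a) gives $a_{n+q}<2a_n$ for large $n$. Hence $r_n<2$, and
$d_n=0$ by Lemma~\ref{lem:basic}. So $b$ is eventually constant. \emph{From now on
we assume that $\kappa>0$ or $\lambda>1$.}

\subsection{The boundary is nearly straight}

The function $\Phi(\beta)=(1+\beta)(1+1/\beta)^\beta$ increases from $1$ to
$\infty$ on $\beta>0$, and $\Phi(\beta)\sim\ee\beta$ as $\beta\to\infty$. Define
$\alpha=\alpha_n$ by $\Phi(\alpha)=D$, and put
\[
u=\frac1{1+\alpha},\qquad v=\frac\alpha{1+\alpha},\qquad L=\lfloor n^{\sigma/2}\rfloor .
\]
Then $Duv^\alpha=1$. Also $\alpha$ is bounded below, and $D$, $1/u$ and
$1/\log(1/v)$ are all $\asymp\alpha$. For $|k-n|\le n^\sigma$ we have
$r_k\asymp\alpha$ and $d_k=O(\alpha)$. Define the \emph{depth} of a point and the
normalized count by
\[
\delta(k,y)=\frac{b_n+\alpha(k-n)-y}{\alpha},\qquad
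U(k,y)=\frac{N(k,y)}{a_n}\,u^{k-n}v^{y-b_n}.
\]

\begin{lem}\label{lem:straight}
For $|k-n|\le2L$ we have $b_k=b_n+\alpha(k-n)+O(\alpha\log n)$. For $|k-n|\le L$
and $|\delta(k,y)|\le\sqrt L$ we have $U(k,y)\le n^C$. If in addition
$\delta(k,y)\ge-O(\log n)$, then $U(k,y)=n^{O(1)}$.
\end{lem}

\begin{proof}
Let $H_\beta(j,y)$ count the integer sequences $0\le Y_1\le\dots\le Y_j\le y$ with
$Y_i\le\beta i$, with the same convention for $j=0$ as before. If
$0\le y\le\beta j$, then every composition of $y$ into $j$ nonnegative parts has a
cyclic shift whose partial sums are counted by $H_\beta(j,y)$; this is the cycle
lemma~\cite{Ra}. Hence
\begin{equation}\label{eq:H}
H_\beta(j,y)\ge\frac1{y+j}\binom{y+j}{j}\ge\frac{\Phi(y/j)^j}{(y+j+1)^2}
\qquad(j\ge1,\ 0\le y\le\beta j).
\end{equation}
The binomial theorem gives $\binom{y+j}{j}\le(1+\beta)^j(1+1/\beta)^y$. So the
total $H_\beta(j,\infty)=H_\beta(j,\lfloor\beta j\rfloor)$ is at most
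$\Phi(\beta)^j$, and it equals $n^{O(1)}\Phi(\beta)^j$ when $j\le n$ and
$\beta\asymp\alpha$.

\emph{Step 1: the boundary does not rise too fast.}
Let $n-n^\sigma\le m\le k\le n+n^\sigma$. By Lemma~\ref{lem:local} there is a $C$
with $n^{-C}a_mD^{k-m}\le a_k$ for all such $m$ and $k$. Induction on $k$, using
(\ref{eq:obs}), gives
\begin{equation}\label{eq:lower}
N(k,b_m+y)\ge n^{-C}a_mH_\alpha(k-m,y)\qquad\text{for all }y.
\end{equation}
For $y=\lfloor\alpha(k-m)\rfloor$ the right side is $n^{O(1)}a_k$. Comparing with
(\ref{eq:decay}), we obtain
\begin{equation}\label{eq:speed}
b_k-b_m\le\alpha(k-m)+O(\alpha\log n).
\end{equation}

\emph{Step 2: an upper bound for $N$.}
From now on let $m=n-2L$ and $\beta=\alpha(1+n^{-\sigma/2})$. Any interval
$[k,m]$ with $k\ge0$ is covered by a bounded initial segment and
$O(1+(m-k)n^{-\sigma})$ consecutive intervals $[n'-\lfloor n'^\sigma\rfloor,n']$
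with $n'\le m$. Apply (\ref{eq:speed}) to each of these, and note that
$\alpha_{n'}\le\alpha$. This gives $b_m-b_k\le\beta(m-k)+O(\alpha\log n)$. Hence,
for a suitable $C$, the line
\[
\ell(k)=b_m-C\alpha\log n-\beta(m-k)
\]
satisfies $\ell(0)\le0$ and $\ell(k+2)<b_k$ for $0\le k<m$.

Let $y<\ell(m)$. Given a sequence counted by $N(m,y)$, put $Y_0=0$ and
$Y_i=y_{i-1}$, and let $k<m$ be the last index with $Y_k\ge\ell(k)$. Then
$Y_k\le Y_{k+1}<\ell(k+1)$, and all later terms lie in $[\ell(k),y]$. So the
number of sequences with a given $k$ is at most
\[
N(k,\lfloor\ell(k+1)\rfloor)\,(1+\beta)^{m-k}(1+1/\beta)^{y-\ell(k)}
=N(k,\lfloor\ell(k+1)\rfloor)\,\Phi(\beta)^{m-k}(1+1/\beta)^{y-\ell(m)}.
\]
On the other hand, $a_m\ge N(k,\lfloor\ell(k+1)\rfloor)\,H_\beta(m-k,\infty)$. To
see this, append a sequence counted by $H_\beta$, raised by
$\lfloor\ell(k+1)\rfloor$; the result is admissible because $\ell(i+2)<b_i$.
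Summing over $k$ gives
\[
N(m,y)\le n^Ca_m(1+1/\beta)^{y-b_m}.
\]
This bound is trivial for $y\ge\ell(m)$, so it holds for all $y$. By
(\ref{eq:obs}), $N(k,y)\le n^Ca_m(1+\beta)^{k-m}(1+1/\beta)^{y-b_m}$ for $k\ge m$.
If $k-m\le4L$ and $y-b_m=O(\alpha L)$, then replacing $\beta$ by $\alpha$ costs a
bounded factor, and
\begin{equation}\label{eq:upper}
N(k,y)\le n^Ca_m\,u^{m-k}v^{b_m-y}.
\end{equation}

\emph{Step 3: conclusion.}
Put $y=b_k$ in (\ref{eq:upper}). The left side is $a_k=n^{O(1)}a_mD^{k-m}$, so
$b_k-b_m\ge\alpha(k-m)-O(\alpha\log n)$. With (\ref{eq:speed}), this proves the
first assertion. It follows that $a_mu^{m-n}v^{b_m-b_n}/a_n=n^{O(1)}$, and so
(\ref{eq:upper}) gives $U\le n^C$.

For the lower bound let $j=k-m\in[L,3L]$ and $y'=y-b_m$. Suppose that
$0\le\alpha j-y'=O(\alpha\sqrt L)$. Since $(\log\Phi)'(\beta)=\log(1+1/\beta)$ and
$(\log\Phi)''(\beta)=-1/(\beta+\beta^2)$, Taylor's theorem gives
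$\Phi(y'/j)^j\asymp u^{-j}v^{-y'}$. Now (\ref{eq:H}) and (\ref{eq:lower}) give
$U\ge n^{-C}$. The remaining points have $0<y'-\alpha j=O(\alpha\log n)$, and for
them we use the monotonicity of $N$ in $y$.
\end{proof}

\subsection{Comparing the boundary with a translate}

In this subsection $h=\lfloor n^\gamma\rfloor$ for a fixed $0<\gamma\le\sigma/8$.
Call a function $W$ \emph{harmonic} at $(k,y)$ if
\[
W(k,y)=uW(k-1,y)+vW(k,y-1),
\]
and \emph{subharmonic} if the left side is at most the right. By (\ref{eq:obs}),
$U$ is subharmonic everywhere, and it is harmonic wherever $N(k,y)<a_k$. A
harmonic function satisfies
\begin{equation}\label{eq:horiz}
W(k-1,y)-W(k,y)=\alpha\bigl(W(k,y)-W(k,y-1)\bigr).
\end{equation}

By \emph{the walk} we mean the random walk that steps west with probability $u$
and south with probability $v$. Its descent $\Xi_l$ while crossing $l$ columns is
a sum of $l$ independent geometric variables of mean $\alpha$. This negative
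binomial law is unimodal, its point probabilities are $O(1/(\alpha\sqrt l))$, and
$\Pr(\Xi_l>C\alpha l)\le\ee^{-l}$ for a suitable $C$. So in each block of $C'h^2$
columns the walk leaves the strip $|\delta|\le2h$ with probability at least
$1/2$. Consequently,
\begin{equation}\label{eq:confine}
\Pr\bigl(\text{the walk crosses $h^3/2$ columns within }|\delta|\le2h\bigr)
\ \text{ is negligible.}
\end{equation}

\begin{lem}\label{lem:walk}
\begin{enumerate}
\item[(a)] In the region $|k-n|\le L$, $h/2\le\delta\le3h$, the function $U$ is
harmonic. There $\log U$ changes by $O(\log n/h)$ under a horizontal unit step
and by $O(\log n/(\alpha h))$ under a vertical one.
\item[(b)] Let $W$ be harmonic, with $|W|\le1$, in a box of horizontal radius
$R\asymp h/\log n$ and vertical radius $\alpha R$ about a point $P$. If
$1\le q\le\sqrt h$ and $E=O(\alpha q)$, then $W(P+(q,E))-W(P)=O(q/\sqrt R)$.
\item[(c)] Let $0\le W\le n^C$ in the region $k_0\le k\le k_1$, $|\delta|\le2h$.
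Suppose that $W$ vanishes where $|\delta|\ge h$, and is subharmonic where
$|\delta|<h$ and $k>k_0$. Then $W$ is negligible for $k\ge k_0+h^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:straight} the region lies below the boundary, and
$\log U=O(\log n)$ for $h/4\le\delta\le4h$. As $\log U$ is concave in $y$, the
vertical bound follows. The horizontal bound then comes from (\ref{eq:horiz}).

(b) Let $l=\lfloor cR\rfloor$ with $c$ small. At points $(k,y)$ between $P$ and
$P+(q,E)$, optional stopping shows that $W(k,y)$ differs negligibly from the
expectation of $W(k-l,y-\Xi_l)\mathbf 1_{\Xi_l\le\alpha R/2}$. By unimodality, the
laws of $\Xi_l$ and $\Xi_l+1$ are at total variation distance
$O(1/(\alpha\sqrt R))$. This bounds a vertical unit difference of $W$, and
(\ref{eq:horiz}) bounds a horizontal one by $O(1/\sqrt R)$.

(c) Run the walk until it reaches $|\delta|\ge h$ or column $k_0$, and apply
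optional stopping and (\ref{eq:confine}).
\end{proof}

The next lemma says that the counts are nearly periodic exactly when the boundary
is. Part (a) uses the recursion (\ref{eq:obs}), and part (b) uses (\ref{eq:lin}).

\begin{lem}\label{lem:compare}
Let $1\le q\le\sqrt h$, let $q\log n/h\le\eta\le\log n$, and let
$[k_0,k_1]\subset[n-L/2,n+L/2]$.
\begin{enumerate}
\item[(a)] Suppose that $|\log(T(k+q)/T(k))|\le\eta$ on $[k_0,k_1]$, and that $E$
is an integer with $|E-\alpha q|\le\alpha\eta$. Then
$b_{k+q}-b_k=E+O(\alpha\eta)$ for $k_0+h^3\le k<k_1$.
\item[(b)] Suppose that $|b_{k+q}-b_k-\alpha q|\le\alpha\eta$ on $[k_0,k_1]$. Then
$\log(T(k+q)/T(k))=O(\eta)$ for $k_0+h^3\le k\le k_1$.
\end{enumerate}
The implied constants do not depend on $q$ or $\eta$.
\end{lem}

\begin{proof}
For an integer $E$ with $|E-\alpha q|\le\alpha\eta$, consider the translate
\[
N'(k,y)=D^{-q}N(k+q,y+E),\qquad a'_k=D^{-q}a_{k+q},\qquad b'_k=b_{k+q}-E.
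\]
It satisfies (\ref{eq:lin}) and (\ref{eq:obs}) with $a',b'$ in place of $a,b$, and
$a'_k/a_k=T(k+q)/T(k)$. Normalizing $N'$ as we did $N$ gives
\begin{equation}\label{eq:Uprime}
U'(k,y)=v^{\alpha q-E}\,U(k+q,y+E).
\end{equation}
By Lemma~\ref{lem:walk}(a), there is a constant $C_1\ge1$ with
$|\log(U'/U)|\le C_1\eta$ at depths between $h$ and $2h$. Put
$W=\max\{0,\,U'-\ee^{C_1\eta}U\}$, which vanishes at those depths.

(a) Wherever $N(k,y)=a_k$ we have $W=0$, because $N'\le a'_k\le\ee^\eta a_k$. This
covers all depths $\delta\le-h$. Elsewhere $U$ is harmonic and $U'$ is
subharmonic. So $W$ is subharmonic, and by Lemma~\ref{lem:walk}(c) it is
negligible for $k\ge k_0+h^3$. The same argument applies with $N$ and $N'$
interchanged. At depths $O(\log n)$ both $U$ and $U'$ are $n^{O(1)}$, so there
$\log(N'/N)=O(\eta)$. If $b'_k>b_k$, then (\ref{eq:decay}) gives
\[
\ee^{-O(\eta)}a_{k+1}\le N'(k+1,b_k-1)\le a'_{k+1}(1-1/r_{k+q})^{b'_k-b_k},
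\]
so $b'_k-b_k=O(\alpha\eta)$. The case $b'_k<b_k$ is symmetric.

(b) Let $E$ be the maximum of $b_{k+q}-b_k$ on $[k_0,k_1]$, so that $b'_k\le b_k$
there. For $k>k_0$ we have
\[
N'(k,y)\le N'(k,y-1)+\mathbf 1_{y<b_{k-1}}N'(k-1,y),
\]
while $N$ satisfies this with equality. Hence $W\cdot\mathbf 1_{y<b_k}$ is
subharmonic, and Lemma~\ref{lem:walk}(c) applies to it. Evaluating at $y=b_k-1$
gives $a'_k\le\ee^{O(\eta)}a_k$. For the reverse inequality, let $E$ be the
minimum and interchange $N$ and $N'$.
\end{proof}

\subsection{Higher differences}

If $\alpha$ is bounded, Lemma~\ref{lem:compare}(a) with a small $\eta$ already
determines the integer $b_{k+q}-b_k$. If $\alpha$ grows, we need to gain a small
factor many times over. Fix the scales
\[
w=\lfloor n^{\sigma/10}\rfloor,\qquad h=\lfloor n^{\sigma/50}\rfloor,\qquad
\bar q=\lfloor h^{1/4}\rfloor,\qquad \eps=\bar q^{\,-1/(|Z|+1)}.
\]
Thus $h^4=o(w)$ and $\bar q\sqrt{\log n/h}=O(\eps)$. Call $n$ \emph{$B$-good} if
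$\mu_w\le B$.

\begin{lem}\label{lem:high}
There is an integer $K\ge2$, equal to $2$ if $\kappa=0$, with the following
property. For every $B$ and every sufficiently large $B$-good $n$, there is a $q$
with $1\le q\le\bar q$ such that $\Delta_q^Kb_k=0$ for $|k-n|\le h^3$.
\end{lem}

\begin{proof}
By Dirichlet's approximation theorem there are integers $1\le q\le\bar q$ and $E$
with $E-\alpha q=O(\eps)$ and $\zeta^q-1=O(\eps)$ for all $\zeta\in Z$. Since
$T(n)=1$, Lemma~\ref{lem:T} with $l=w$ gives, for each fixed $i$,
\begin{equation}\label{eq:smoothT}
T(k)\asymp1,\qquad\Delta_q^iT(k)=O(\eps^i)\qquad(|k-n|\le2h^4).
\end{equation}
We claim that for each fixed $p\ge1$,
\begin{equation}\label{eq:claim}
\Delta_q^p\,(b_k-Ek/q)=O(\alpha\eps^p)\qquad(|k-n|\le2^{-p}h^4).
\end{equation}
For $p=1$ this is Lemma~\ref{lem:compare}(a). If $\kappa=0$, then $\alpha$ is
constant, so $\Delta_qb_k=E$ and we are done. If $\kappa>0$, choose $K\ge2$ with
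$\alpha\eps^K\to0$. Then (\ref{eq:claim}) with $p=K$ makes the integer
$\Delta_q^Kb_k$ zero.

So let $\kappa>0$ and $p\ge2$, and assume (\ref{eq:claim}) for smaller exponents.
Since $\sigma\le\kappa$, we have $h=o(\alpha\eps)$. All indices $k$ below lie
within $2h^3$ of the range in (\ref{eq:claim}), so the induction hypothesis
applies to them.

\emph{Step 1: a linear equation.}
For $0\le i\le p$ put
\[
a_k^{(i)}=D^{-iq}a_{k+iq},\qquad G_k^{(i)}=D^{-iq}G_{k+iq},\qquad
\xi_k^{(i)}=b_{k+iq}-iE-b_k .
\]
Let $\nabla$ be the difference operator in $i$; we suppress $i$ inside $\nabla^p$,
which is evaluated at $i=0$. Then $\nabla^p\xi_k=\Delta_q^pb_k$. By
(\ref{eq:smoothT}), an $l$th difference of $a_k^{(i)}$ is $O(\eps^la_k)$. By
induction, an $l$th difference of $\xi_k^{(i)}$ is $O(\alpha\eps^l)$ for
$1\le l<p$. It is $O(\alpha\eps)$ for $l=0$, and trivially
$O(\alpha\eps^{p-1})$ for $l=p$.

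Put $X_k=\nabla^p[(1-x)^{\xi_k}G_k]$. Apply (\ref{eq:G}) at $k+iq$, multiply by
$D^{-iq}(1-x)^{\xi_k^{(i)}}$, and take differences. Since
$d_{k+iq}=d_k+\xi_k^{(i)}-\xi_{k-1}^{(i)}$, we obtain
\begin{equation}\label{eq:X}
xX_k=(1-x)^{-d_k}X_{k-1}-\nabla^p\bigl[a_k(1-x)^{\xi_k}\bigr].
\end{equation}
We shall prove that
\begin{equation}\label{eq:omega}
\omega(k,j):=\frac{[x^j]X_k}{g_k(j)}=O(\eps^p)\qquad(0\le j\le h).
\end{equation}
This suffices. Indeed, the coefficient of $x$ in (\ref{eq:X}) then gives
$\nabla^p[a_k\xi_k]=O(\eps^pa_{k+1})$, since
$d_kg_{k-1}(0)+g_{k-1}(1)=a_{k+1}$. Leibniz's rule yields
$\nabla^p\xi_k=O(\alpha\eps^p)$, which is (\ref{eq:claim}).

By (\ref{eq:G}), the numbers
\[
\frac{g_{k-1}(j')}{g_k(j)}\,[x^{j+1-j'}](1-x)^{-d_k}\qquad(0\le j'\le j+1)
\]
are the transition probabilities from $(k,j)$ to $(k-1,j')$ of a Markov chain.
Equation (\ref{eq:X}) says that
\begin{equation}\label{eq:chain}
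\omega(k,j)=\mathbb E\,\omega(k-1,j')+S(k,j),\qquad
S(k,j)=\frac{(-1)^j}{g_k(j)}\,\nabla^p\Bigl[a_k\binom{\xi_k}{j+1}\Bigr].
\end{equation}
Stop the chain when $j=0$, when $j=h$, or after $h^3$ steps. We show that the
expected final value of $|\omega|$ and the expected sum of $|S|$ before stopping
are both $O(\eps^p)$.

\emph{Step 2: the final value.}
We use two bounds. Lemma~\ref{lem:straight} gives
\begin{equation}\label{eq:gsize}
[x^j]G_k^{(i)}=n^{O(1)}a_ku^{-j}\qquad(0\le j\le h).
\end{equation}
Also, for $\xi=O(\alpha\eps)$ and $0\le l\le2h$,
\begin{equation}\label{eq:binom}
\bigl|[x^l](1-x)^\xi\bigr|\le\alpha^l/l!\,.
\end{equation}
As $\alpha u<1$, these imply $|\omega|\le n^C$ for $0\le j\le h$.

Identify the state $(k,j)$ with the point $(k+1+j,b_k-1)$, which has depth
$j+O(\log n)$. The probability of a trajectory of the chain is the probability
that the walk first reaches the successive heights $b_k-1,b_{k-1}-1,\dots$ at the
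corresponding points, multiplied by the ratio of the final and initial values of
$U$. That ratio is $n^{O(1)}$. So by (\ref{eq:confine}), trajectories that are
stopped by the time limit make a negligible contribution.

At $j=0$ we have $\omega=\nabla^pa_{k+1}/a_{k+1}=O(\eps^p)$.

At $j=h$ we first show that, for $\xi=O(\alpha\eps)$ and $y=b_k-1-\xi$,
\begin{equation}\label{eq:link}
[x^h](1-x)^\xi G_k-N(k+1+h,y)\quad\text{is negligible compared with }g_k(h).
\end{equation}
Choose $m$ as in (\ref{eq:row}). Telescoping (\ref{eq:G}) shows that the
difference in (\ref{eq:link}) is
\[
\pm\sum_{\min(k,m)<l\le\max(k,m)}a_l\,[x^{k+1+h-l}](1-x)^{b_l-1-y}.
\]
For these $l$, the value $b_l$ lies between $b_k$ and $y+1$. So
$|b_l-1-y|\le|\xi|$, and $|l-k|=O(\log n)$ by Lemma~\ref{lem:straight}. By
(\ref{eq:binom}) and Lemma~\ref{lem:local}, each term is at most
$n^Ca_k(C\alpha)^h/\lfloor h/2\rfloor!$. Now (\ref{eq:link}) follows from
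(\ref{eq:gsize}).

Apply (\ref{eq:link}) at each $k+iq$ with $\xi=\xi_k^{(i)}$, and use
(\ref{eq:Uprime}). Up to a negligible error,
\[
\omega(k,h)=\frac{(\chi\tau-1)^pU(P)}{U(P)},\qquad P=(k+1+h,b_k-1),
\]
where $\tau$ is translation by $(q,E)$ and $\chi=v^{\alpha q-E}=1+O(\eps)$. By
Lemma~\ref{lem:walk}(a), $U$ is harmonic and $O(U(P))$ in the box about $P$ with
$R=h/\log n$. The operator $\chi\tau-1$ preserves harmonicity. By
Lemma~\ref{lem:walk}(b), each application of it gains a factor $O(\eps)$, on a box
of half the size. Thus $\omega(k,h)=O(\eps^p)$.

\emph{Step 3: the source terms.}
Let $1\le j<h$. Expand $\nabla^p[a_k\xi_k(\xi_k-1)\cdots(\xi_k-j)]$ by Leibniz's
rule into $(j+2)^p$ products. A factor $\xi_k-l$ that receives no difference is
$O(\alpha\eps)$, because $h=o(\alpha\eps)$. Hence each product is at most
$a_k(C\alpha)^{j+1}\eps^{\max(p,j+1)}$. The only delicate case is that all $p$
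differences fall on a single factor $\xi_k-l$. That factor supplies only
$\eps^{p-1}$, but $j\ge1$ other factors supply one $\eps$ each. Since
$\eps\to0$, we get, uniformly in $j$,
\begin{equation}\label{eq:S}
|S(k,j)|\le C\eps^p\,\frac{a_{k+1}(\alpha/4)^j}{j!\,g_k(j)}.
\end{equation}

We next show that the fraction in (\ref{eq:S}) is bounded by a multiple of a
hitting probability. By (\ref{eq:smoothT}), Lemma~\ref{lem:compare}(a) applies to
any fixed shift $J$ in place of $q$, with a constant $\eta$ independent of $J$.
It gives $b_{k+J}-b_k=\alpha J+O(\alpha)$. We may therefore fix $J$ so that among
any $J$ consecutive increments of $b$ in our range, one is at least $\alpha/2$.

Let $\pi(k,j)$ be the probability that the unstopped chain from $(k,j)$ visits
$j=0$ within the next $J$ steps. Choose $m$ with $k-J\le m<k$ and
$d_{m+1}\ge\alpha/2$. Consider the single trajectory along which the second
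coordinate increases by one at each step until the first coordinate is $m+1$, and
which then jumps to $(m,0)$. It shows that
\[
\pi(k,j)\ge\frac{a_{m+1}}{g_k(j)}\,[x^{j+k-m}](1-x)^{-d_{m+1}}
\ge\frac{a_{m+1}(\alpha/2)^{j+k-m}}{g_k(j)\,(j+k-m)!}
\ge c\,\frac{a_{k+1}(\alpha/4)^j}{j!\,g_k(j)}.
\]
Here we used $a_{m+1}\alpha^{k-m}\asymp a_{k+1}$ and $(j+J)!\le2^{j+J}j!\,J!$. So
$|S|\le C\eps^p\pi$.

The expected sum of $\pi$ before stopping is the expected number of times before
stopping that are followed within $J$ steps by a visit to $j=0$. Every such time
is one of the $J$ times just before the first visit. So this expectation is at
most $J$, and the expected sum of $|S|$ is $O(\eps^p)$. Iterating
(\ref{eq:chain}) now proves (\ref{eq:omega}).
\end{proof}

\subsection{Completion of the proofs}

Lemma~\ref{lem:high} applies only at good indices. The last point is that
goodness propagates, by Lemma~\ref{lem:compare}(b).

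\begin{proof}[Proof (of Theorem \ref{thm:main})]
Take $n_0$ large, write $L_0$ for the corresponding value of $L$, and let $n_1$
maximize $T_{n_0}$ on $[n_0-L_0,n_0]$. By Lemma~\ref{lem:T}(b),
$T_{n_0}(k)\asymp T_{n_0}(n_1)$ for $|k-n_1|\le cL_0$. Since
\[
T_n(k)=\frac{T_{n_0}(k)}{T_{n_0}(n)}\Bigl(\frac{D_{n_0}}{D_n}\Bigr)^{k-n},
\]
every $n\in[n_1,n_1+cL_0]$ is $B_0$-good, with $B_0$ independent of $n_0$.

Apply Lemma~\ref{lem:high} at $n_1$, and call the resulting shift $q_1$. Let
$\tilde b$ be the sequence that satisfies $\Delta_{q_1}^K\tilde b=0$ identically
and agrees with $b$ on $[n_1-h(n_1)^3,n_1]$. On each residue class modulo $q_1$
it is a polynomial of degree less than $K$ with rational coefficients. We claim
that the agreement continues forever. Suppose that it holds up to some $n\ge n_1$.

We first show that $n$ is $B$-good for a constant $B$ independent of $n_0$ and
$n$. We may assume that $n>n_1+cL_0$. Put $h_1=\lfloor n^{\sigma/8}\rfloor$. Then
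$b=\tilde b$ on $[n-2h_1^3,n]$. On each residue class in this interval,
$b_k-b_n-\alpha(k-n)$ is a polynomial of degree less than $K$, and it is
$O(\alpha\log n)$ by Lemma~\ref{lem:straight}. By equivalence of norms,
\[
b_{k+q_1}-b_k-\alpha q_1=O(\alpha q_1\log n/h_1^3)\qquad(n-2h_1^3\le k\le n-q_1).
\]
Apply Lemma~\ref{lem:compare}(b) with $h_1$ in place of $h$ and
$\eta=q_1\log n/h_1$, and sum along the class of $n$. For $k\in[n-w,n]$ with
$k\equiv n\pmod{q_1}$, we obtain $\log T(k)=O(w\log n/h_1)=o(1)$. One such $k$
lies within $q_1=o(w)$ of a point where $T$ attains $\mu_w$. By
Lemma~\ref{lem:T}(b), $\mu_w=O(1)$, as required.

Lemma~\ref{lem:high} now provides $q\le\bar q$ with $\Delta_q^Kb_k=0$ for
$|k-n|\le h^3$. The operator $\Delta_{qq_1}^K$ is a multiple of both
$\Delta_q^K$ and $\Delta_{q_1}^K$, and $Kqq_1\le K\bar q^2=o(h^3)$. It therefore
annihilates $b-\tilde b$ at $k=n+1-Kqq_1$. All terms of this relation vanish
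except possibly $b_{n+1}-\tilde b_{n+1}$, so that term vanishes too. This proves
the claim.

If $\kappa=0$, then $K=2$, and $b$ is eventually linear on each residue class
modulo $q_1$. The slopes agree because $b$ is nondecreasing. Thus $b$ is
ultimately periodic.

If $\kappa>0$, let $n\to\infty$ in one residue class, on which $b$ is eventually
given by a polynomial $F\in\mathbb Q[k]$. Let $L'$ be the largest multiple of
$q_1$ not exceeding $L$. Lemma~\ref{lem:straight} gives
$F(n+L')-F(n)\sim\alpha_nL'$. Hence
\[
F'(n)\sim\alpha_n\sim D_n/\ee=(\lambda/\ee)\,n^\kappa .
\]
So $\lambda/\ee$ is rational. But $\lambda$ is a nonzero algebraic number, and
$\ee$ is transcendental by Hermite's theorem. This case cannot occur.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:examples})]
For an ultimately periodic boundary, $b_n/n$ tends to a rational limit, and the
limit is zero only if $b$ is bounded. Each of the listed boundaries violates this.
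\end{proof}

\section{Proof of Theorem \ref{thm:length}}

\begin{proof}[Proof (of Theorem \ref{thm:length})]
The number $t_m=2\bar a_{m-1}-\bar a_m$ counts the paths that first become
inadmissible at step $m$. That step must go north from some point $(k,b_k-1)$.
Hence
\begin{equation}\label{eq:length}
1-(1-2z)\sum_{m\ge0}\bar a_mz^m=\sum_{m\ge1}t_mz^m=\sum_{k\ge0}a_kz^{k+b_k}.
\end{equation}
If $b$ is ultimately periodic, then $\sum a_kz^k$ is algebraic, and so are its
sections along residue classes. So (\ref{eq:length}) is algebraic.

Conversely, suppose that $(\bar a_m)$ is P-recursive. Then (\ref{eq:length}) is a
D-finite series with exponentially bounded integer coefficients, and it is not a
polynomial. By theorems of Andr\'e, the Chudnovskys and Katz, such a series has
only regular singularities with rational exponents. Its coefficients therefore satisfy
\[
t_m=\lambda^mm^\theta(\log m)^l\,\bigl(f(m)+o(1)\bigr),\qquad
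f(m)=\sum_{\zeta\in Z}c_\zeta\zeta^m,
\]
with $\lambda>0$, $\theta\in\mathbb Q$, an integer $l\ge0$, a finite nonempty set
$Z$ on the unit circle, and $c_\zeta\ne0$; see \cite[Proposition~2.5]{Ga}.

By Vandermonde's determinant, any $|Z|$ consecutive values of $|f|$ include one
that is at least a fixed $c>0$. The nonzero terms of $(t_m)$ are nondecreasing,
since they are the $a_k$. It follows that $|f(m)|\ge c'>0$ for all large $m$ with
$t_m\ne0$. On the other hand, $f(m)\to0$ along the $m$ with $t_m=0$. Choose
$p\ge1$ such that $|f(m+p)-f(m)|<c'/2$ for all $m$. Then, for large $m$, we have
$t_m\ne0$ if and only if $t_{m+p}\ne0$. So the set $\{k+b_k\}$ is eventually
periodic with period $p$. If it has $q$ elements in each period, then
$b_{k+q}-b_k=p-q$ for all large $k$.
\end{proof}

\end{document}
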